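\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarkb}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\gr}{\mathrm{gr}}

\title[Critical Percolation and Exponential Growth]{Exponential Growth Rules Out Percolation at Criticality: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hutchcroft's theorem that all clusters of critical percolation are finite on every quasi-transitive graph of exponential growth. One count of pivotal edges handles the amenable, unimodular and nonunimodular cases together. The only results we quote from percolation theory are Harris's inequality and the finiteness of the expected cluster size below criticality.
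\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected, locally finite graph. \textbf{Bernoulli bond percolation} with parameter $p$ declares the edges of $G$ to be \textbf{open} independently with probability $p$, and \textbf{closed} otherwise. The open edges form a random subgraph $G[p]$, whose components are called \textbf{clusters}. The \textbf{critical probability} $p_c$ is the supremum of those $p$ for which all clusters are almost surely finite. We call $G$ \textbf{quasi-transitive} if its vertices fall into finitely many orbits under automorphisms. Writing $B(v,r)$ for the ball of radius $r$ around $v$, we say that $G$ has \textbf{exponential growth} if
\[\gr(G):=\liminf_{r\to\infty}|B(v,r)|^{1/r}>1.\]

Benjamini and Schramm \cite{BS} conjectured that $G[p_c]$ has only finite clusters whenever $G$ is quasi-transitive and $p_c<1$. The subject of this note is the following case of their conjecture.

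\begin{thm}[Hutchcroft \cite{H16}]\label{thm:main}
If $G$ is quasi-transitive and has exponential growth, then almost surely every cluster of $G[p_c]$ is finite.
\end{thm}

The conjecture was settled in 2026 for $\Z^d$ \cite{Leder}, following a reduction of Kozma and Nitzan \cite{KN}, and Wu and Yang \cite{WY} have since given a short proof of that case. A proof of the full conjecture appears in the preprint \cite{OAI}, which takes Theorem~\ref{thm:main} as an input.

The argument of \cite{H16} excludes a \emph{unique} infinite cluster at $p_c$. To exclude several, it appeals to the theorem of Newman and Schulman \cite{NS} and to three separate theories: that of Burton and Keane \cite{BK} and Gandolfi, Keane, and Newman \cite{GKN} for amenable graphs, that of Benjamini, Lyons, Peres, and Schramm \cite{BLPS} for nonamenable unimodular graphs, and that of Tim\'ar \cite{T} for nonunimodular graphs. Hutchcroft later gave a quantitative proof for unimodular transitive graphs, based on his two-ghost inequality \cite{H20}. The nonunimodular case is treated there separately, using the results of \cite{Hnon}.

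We replace this case analysis by two elementary lemmas that hold on every graph of bounded degree. In particular, we use neither the mass-transport principle nor any theorem about the number of infinite clusters. Independently of $G[p]$, colour each vertex \textbf{green} independently with probability $1-e^{-h}$, where $h>0$. Write $K_v$ for the vertex set of the cluster of $v$, and put
\[M_v(p,h):=\P(K_v\text{ contains a green vertex})=1-\E_p\bigl[e^{-h|K_v|}\bigr],\qquad m(p,h):=\min_{v\in V}M_v(p,h).\]
Theorem~\ref{thm:main} is obtained by integrating the following estimate.

\begin{thm}\label{thm:derivative}
Let $G$ be quasi-transitive with exponential growth, and let $0<a<1$. There is a constant $C=C(G,a)$ such that if $p_c/2\leq p<p_c$, $0<h\leq1$ and $m(p,h)\geq a$, then
\[\frac{\partial}{\partial h}M_v(p,h)=\E_p\bigl[|K_v|e^{-h|K_v|}\bigr]\leq\frac{C}{\sqrt h}\qquad\text{for every }v\in V.\]
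\end{thm}

The idea is to count the closed edges whose opening would join $v$ to a green vertex. On any graph of bounded degree their expected number is $O(h^{-1/2})$. Under the hypotheses of Theorem~\ref{thm:derivative}, however, trifurcations occur at a positive density. This forces a cluster $K_v$ with no green vertex to have, on average, order $|K_v|$ such edges when $h$ is small. The trifurcations are counted near a \emph{deterministic} set, which is why unimodularity plays no role.

The individual tools are known, and the contribution of this note is the way they are combined. The green vertices form the ghost field of Aizenman and Barsky \cite{AB}. Lemma~\ref{lem:pivotal} is an instance of the influence bound of O'Donnell and Servedio \cite{OS}, which is related to the fluctuation estimates of \cite{AKN,N}. Lemma~\ref{lem:boundary} is a ghost-field version of the Burton--Keane count \cite{BK}. Using that count to produce pivotal edges, and comparing the result with a martingale bound, is an idea of Hermon and Hutchcroft \cite{HH}, who applied it to supercritical percolation on nonamenable graphs. The first paragraph of the proof of Lemma~\ref{lem:three} is the connectivity estimate of \cite{H16}, and the plan of bounding subcritical clusters uniformly in $p$ follows \cite{H16,H20}. We prove all three lemmas in full.

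\section{Proof}

Throughout, $D$ denotes the maximum degree of $G$. Counting paths shows that $p_c\geq1/D>0$. We use Harris's inequality \cite{Harris}: increasing events are positively correlated under a product measure, here the joint law of the edges and the colours.

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:derivative}]
Suppose that $G[p_c]$ has an infinite cluster with positive probability. By Harris's inequality and quasi-transitivity, there is $a>0$ such that $\P_{p_c}(|K_v|=\infty)\geq2a$ for all $v$. Hence $m(p_c,h)\geq2a$ for all $h>0$. Let $C=C(G,a)$. We claim that
\begin{equation}\label{eq:integrated}
m(p,h)\leq a+2C\sqrt h\qquad\text{whenever }p_c/2\leq p<p_c\text{ and }0<h\leq1.
\end{equation}
We may assume that $m(p,h)>a$. The function $m(p,\cdot)$ is continuous and increasing, and it tends to $0$ at $0$ because $p<p_c$. We can therefore choose $h_0\in(0,h)$ and $v\in V$ with $M_v(p,h_0)=m(p,h_0)=a$. Theorem~\ref{thm:derivative} applies throughout $[h_0,h]$, so that
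\[m(p,h)\leq M_v(p,h)\leq a+\int_{h_0}^h\frac{C}{\sqrt t}\,dt\leq a+2C\sqrt h.\]

For fixed $h>0$, the series $1-M_v(p,h)=\sum_{n\geq1}e^{-hn}\,\P_p(|K_v|=n)$ is a uniformly convergent sum of polynomials in $p$. Thus $m(p,h)$ is continuous in $p$, and letting $p\uparrow p_c$ in \eqref{eq:integrated} gives $2a\leq a+2C\sqrt h$. This is false for small $h$.
\end{proof}

Fix $p\in(0,1)$ and $h>0$. For a finite set $S\subset V$, let $\partial S$ be the set of vertices outside $S$ that have a neighbour in $S$, and define
\[\psi_S(y):=\P(\text{an open path avoiding $S$ joins $y$ to a green vertex}),\qquad\Psi(S):=\sum_{y\in\partial S}\psi_S(y).\]
Paths of length zero are allowed. The next two lemmas bound $\Psi$ from above and from below.

\begin{lem}\label{lem:pivotal}
If $G$ has degrees at most $D$, then for every $v\in V$,
\[\E_p\bigl[\Psi(K_v)e^{-h|K_v|};\,|K_v|<\infty\bigr]\leq\frac1p\sqrt{\frac Dh}.\]
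\end{lem}

\begin{proof}
Let $A$ be the event that $K_v$ contains a green vertex, and let $\omega_e$ be the indicator that $e$ is open. Call $e$ \textbf{closed pivotal} if $A$ fails but would occur if $e$ were opened. Suppose that $K_v=S$ is finite and has no green vertex. If $y\in\partial S$ is joined to a green vertex by an open path avoiding $S$, then any edge from $S$ to $y$ is closed pivotal. The existence of such a path is independent of the event $\{K_v=S\}$ and of the colours in $S$. Summing over $S$ and $y$, we obtain
\[\E_p\bigl[\Psi(K_v)e^{-h|K_v|};\,|K_v|<\infty\bigr]\leq\sum_e\P(e\text{ is closed pivotal})=\frac1p\sum_e\E[(\omega_e-p)\one_A],\]
where the equality follows by conditioning on everything except $\omega_e$.

Now explore $K_v$ from $v$. At each step, reveal the first unrevealed edge (in a fixed order) that touches a vertex already reached, and cross it if it is open. Inspect the colour of each vertex, including $v$, when it is first reached. Stop when a green vertex is found or no edge is left to reveal, and let $Q$ be the set of revealed edges. The expected number of non-green vertices reached is at most $\sum_{k\geq1}e^{-hk}\leq1/h$. Every edge of $Q$ touches one of them, so $\E|Q|\leq D/h$.

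The exploration determines whether $A$ occurs, so $A\cap\{e\notin Q\}$ is independent of $\omega_e$. It follows that
\[\sum_e\E[(\omega_e-p)\one_A]=\E[Z\one_A],\qquad\text{where }Z:=\sum_{e\in Q}(\omega_e-p).\]
Given the past, each revealed edge is open with probability $p$. Orthogonality of martingale increments therefore gives $\E Z^2=p(1-p)\E|Q|\leq D/h$, and hence $\E[Z\one_A]\leq\sqrt{D/h}$.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $G$ have degrees at most $D$, let $R\geq1$, and put $b=\max_v|B(v,R)|$ and $q=\min\{p,1-p\}$. Suppose that each ball of radius $R$ has probability at least $\eta$ of meeting three distinct clusters that contain green vertices. Then every finite set $S\subset V$ satisfies
\[\eta q^{Db}|S|\leq2b\bigl(h|S|+bp^{-R}\Psi(S)\bigr).\]
\end{lem}

\begin{proof}
Call a vertex $t$ a \textbf{trifurcation} if deleting it from its cluster leaves at least three components that contain green vertices. Call $t$ \textbf{special} if it is green or a trifurcation.

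We first show that each ball $B=B(v,R)$ contains a special vertex with probability at least $\eta q^{Db}$. Reveal all colours and all edges not touching $B$. By hypothesis, with probability at least $\eta$ either $B$ contains a green vertex, or there are $y_1,y_2,y_3\in\partial B$ lying in distinct clusters of the configuration outside $B$, each of which contains a green vertex. In the second case, let $T$ consist of a spanning tree of $B$ together with one edge from $B$ to each $y_i$. With conditional probability at least $q^{Db}$, the open edges touching $B$ are exactly those of $T$. The vertex at which the paths in $T$ between the leaves $y_1,y_2,y_3$ meet is then a trifurcation in $B$.

Next, let $U=\bigcup_{v\in S}B(v,R)$. Let $W$ be the set of $w\in U$ that are joined to a green vertex by an open path with no vertex in $U$ other than $w$. We claim that $U$ contains at most $2|W|$ special vertices. Let $F$ be a minimal finite set of open edges that connects every two vertices of $W$ lying in the same cluster. Then $F$ is a forest whose leaves belong to $W$, so it has at most $|W|$ vertices of degree three or more. A special vertex $t\in U\setminus W$ is not green, and so is a trifurcation. Take simple open paths from $t$ to green vertices in three different components of its cluster with $t$ deleted. On each path, the last vertex in $U$ belongs to $W$, and in particular differs from $t$. The forest $F$ connects these three vertices, and can do so only through $t$. Thus $t$ has degree at least three in $F$, which proves the claim. Since each vertex lies in at most $b$ of the balls $B(v,R)$, we deduce that
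\[\eta q^{Db}|S|\leq\sum_{v\in S}\P\bigl(B(v,R)\text{ contains a special vertex}\bigr)\leq2b\,\E|W|.\]

It remains to bound $\E|W|$. A vertex of $S$ has all its neighbours in $U$, so it belongs to $W$ only if it is green, which has probability at most $h$. For $w\in U\setminus S$, let $y\in\partial S$ be the penultimate vertex on a shortest path from $w$ to $S$. Opening this path as far as $y$ and applying Harris's inequality gives $\P(w\in W)\leq\psi_S(w)\leq p^{-R}\psi_S(y)$. Each $y$ arises from at most $b$ vertices $w$, and so $\E|W|\leq h|S|+bp^{-R}\Psi(S)$.
\end{proof}

To check the hypothesis of Lemma~\ref{lem:boundary} we use the sharpness of the phase transition. This is due to Aizenman and Barsky \cite{AB}, and in the generality stated here to Antunovi\'c and Veseli\'c \cite{AV}. See \cite{DCT} for a short proof on transitive graphs.

\begin{thm}\label{thm:sharp}
If $G$ is quasi-transitive and $p<p_c$, then $\E_p|K_v|<\infty$ for every $v\in V$.
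\end{thm}

Write $\tau_p(x,y)=\P_p(y\in K_x)$. By Harris's inequality, $\tau_p(x,y)\geq\tau_p(x,z)\tau_p(z,y)$ for all $x,y,z\in V$.

\begin{lem}\label{lem:three}
Let $G$ be quasi-transitive with exponential growth. Then $p_c<1$. Moreover, for each $\eta\in(0,1)$ there is $R\geq1$ such that, for every $p\in[p_c/2,p_c)$, every ball of radius $R$ contains vertices $x,y,z$ with $\tau_p(x,y),\tau_p(x,z),\tau_p(z,y)\leq\eta$.
\end{lem}

\begin{proof}
Let $p<p_c$ and $n\geq1$, and let $\kappa$ be the minimum of $\tau_p$ over pairs of vertices at distance at most $n$. (There are finitely many such pairs up to automorphism.) Cutting geodesics into $k$ pieces gives $\kappa^k|B(v,kn)|\leq\E_p|K_v|$ for every $k\geq1$. Taking $k$th roots and using Theorem~\ref{thm:sharp}, we get $\kappa\leq\gr(G)^{-n}$. For $n=1$ we have $\kappa\geq p$, so $p_c\leq\gr(G)^{-1}<1$.

Choose $n$ with $\gr(G)^{-n}\leq\eta^2p_c/2$. For each $p\in[p_c/2,p_c)$ there are then $x,y$ at distance at most $n$ with $\tau_p(x,y)\leq p\eta^2$. Let $z$ be the first vertex on a geodesic from $x$ to $y$ with $\tau_p(x,z)\leq\eta$. Then $z\neq x$, and comparison with the preceding vertex shows that $\tau_p(x,z)\geq p\eta$. Hence $\tau_p(z,y)\leq\tau_p(x,y)/\tau_p(x,z)\leq\eta$. Finally, choose $r$ so that every ball of radius $r$ meets every orbit. Since $y,z\in B(x,n)$, an automorphism carries the triple into any given ball of radius $R=n+r$.
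\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
Apply Lemma~\ref{lem:three} with $\eta=a^3/4$, and let $x,y,z$ be the vertices it provides in a given ball of radius $R$. Since $m(p,h)\geq a$, Harris's inequality shows that $K_x$, $K_y$ and $K_z$ all contain green vertices with probability at least $a^3=4\eta$. The probability that two of these clusters coincide is at most $3\eta$. Thus Lemma~\ref{lem:boundary} applies, with $q\geq\min\{p_c/2,1-p_c\}>0$. It yields a constant $C_1=C_1(G,a)$ such that
\[|S|\leq C_1\bigl(h|S|+\Psi(S)\bigr)\qquad\text{for every finite }S\subset V.\]
Substitute $S=K_v$, which is almost surely finite, multiply by $e^{-h|K_v|}$, and take expectations. By Lemma~\ref{lem:pivotal} and the bound $te^{-t}\leq1$,
\[\E_p\bigl[|K_v|e^{-h|K_v|}\bigr]\leq C_1\Bigl(1+\frac{2}{p_c}\sqrt{\frac Dh}\Bigr).\]
As $h\leq1$, we may take $C=C_1(1+2\sqrt D/p_c)$.
\end{proof}

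\begin{remarkb}
Exponential growth and Theorem~\ref{thm:sharp} were used only to show that $p_c<1$ and to find the pair $x,y$ in Lemma~\ref{lem:three}. The same proof therefore shows that all clusters of $G[p_c]$ are almost surely finite on any quasi-transitive graph with $p_c<1$ and $\inf_{x,y}\tau_{p_c}(x,y)=0$.
\end{remarkb}

\end{document}
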